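\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts,enumerate,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Jc}{\mathcal{J}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\vep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Extension problems and nonnegative operators]{Extension problems for fractional powers of any order and the operators for which they are well posed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the power $A^s$ and its domain by an extension problem for every nonnegative operator $A$ on a Banach space and every complex $s$ with $\Re s>0$, integers included. We do not assume that $A$ is invertible or densely defined, nor that $-A$ generates a semigroup. The solution is determined by its Dirichlet datum under an optimal growth condition, and $A^s$ is recovered from boundary derivatives or from finite differences. We also prove a converse: if $\Re s>1/2$, the extension problem for a closed operator has a unique bounded solution for every datum if and only if the operator is nonnegative and densely defined. This fails for all $s$ with $\Re s\leq1/2$, and we find a sharp continuity condition that restores the equivalence.
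\end{abstract}

\maketitle

\section{Introduction}

An extension problem realizes a fractional power of a linear operator $A$ as the Dirichlet-to-Neumann map of a local equation in one more variable. For $A=-\Delta$ and $0<s<1$ this is the theorem of Caffarelli and Silvestre \cite{CS}. Stinga and Torrea \cite{ST} carried it to Hilbert spaces, and Gal\'e, Miana and Stinga \cite{GMS} to generators of tempered integrated semigroups. In a complex Banach space $X$ the problem reads
\begin{equation}\label{eq:D}
\begin{cases}
\partial_{yy}U+\frac{1-2s}{y}\partial_yU=AU&\hbox{for}~y>0\\
\lim_{y\to0}U(y)=u&\hbox{in}~X.
\end{cases}
\end{equation}
For $0<\Re s<1$ and densely defined nonnegative $A$, Meichsner and Seifert \cite{MS} showed that \eqref{eq:D} has a unique bounded solution and that its Dirichlet-to-Neumann map is a multiple of $A^s$. For higher powers, the most general theorem we know of is due to Biswas and Stinga \cite[Theorem~1.1]{BS}. They assume that $-A$ generates a uniformly bounded $C_0$-semigroup, that $A$ has a bounded inverse, and that $s$ is real and not an integer. They describe $D(A^s)$ through a boundary derivative of $U$, and they prove uniqueness under $2[s]+2$ initial conditions, one of which contains $A^su$.

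Here we remove the three assumptions of \cite{BS}, reduce the number of boundary conditions, and show that the resulting class of operators cannot be enlarged.

Throughout, $\Re s>0$, $\N=\{1,2,\dots\}$ and
$$n=[\Re s],\qquad\sigma=s-n,\qquad X_0=\overline{D(A)},\qquad\Lc_\nu=\partial_{yy}+\tfrac{1-2\nu}{y}\partial_y-A.$$
For $\Re\nu>0$ let $\varphi_\nu(z)=\frac{2}{\Gamma(\nu)}z^{\nu/2}K_\nu(2\sqrt z)$, where $K_\nu$ is the Macdonald function. Fix nodes $0\leq t_0<\dots<t_{n+1}$ and put $b_j=\prod_{i\neq j}(t_j^2-t_i^2)^{-1}$. Our two boundary operators are
$$N_sU(y)=y^{1-2\sigma}\partial_y\big(\tfrac2y\partial_y\big)^nU(y),\qquad Q_sU(y)=y^{-2s}\sum_{j=0}^{n+1}b_jU(t_jy).$$
The associated constants are
$$\gamma_s=\frac{(-1)^{n+1}\Gamma(1-\sigma)}{\Gamma(s)},\qquad c_s=2^{1-2\sigma}\gamma_s,\qquad d_s=\frac{\Gamma(-s)}{4^s\Gamma(s)}\sum_{j=0}^{n+1}b_jt_j^{2s}.$$
For $s\in\N$, $d_s$ means the limit from the right. Nonnegative operators, their angle and their functional calculus are recalled in Section \ref{sec:prelim}.

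\begin{thm}[Extension problems for all $\Re s>0$]\label{thm:main}
Let $A$ be a nonnegative operator of angle $\omega\in[0,\pi)$. For $u\in X_0$ set $U(y)=\varphi_s(y^2A/4)u$.
\begin{enumerate}[$(a)$]
\item $U$ is a bounded solution to \eqref{eq:D} and satisfies $\Lc_\sigma^{n+1}U=0$. It belongs to $C^\infty((0,\infty);D(A^k))$ for all $k$ and extends holomorphically to $|\arg y|<(\pi-\omega)/2$.
\item If $\Re s\notin\N$ and $u\in D(A^s)$ then, with $r=y^2/4$,
\begin{equation}\label{eq:taylor}
U(y)=\sum_{k=0}^n\frac{\Gamma(s-k)}{k!\,\Gamma(s)}(-rA)^ku+\frac{\gamma_sr^s}{n!}\int_0^1(1-t)^n\varphi_{1-\sigma}(trA)A^su\,\frac{dt}{t^{1-\sigma}}.
\end{equation}
\item The following are equivalent: $u\in D(A^s)$ and $A^su\in X_0$; $N_sU(y)$ converges in $X$ as $y\to0$; $N_sU(y_k)$ converges weakly along some sequence $y_k\to0$. In that case
$$\lim_{y\to0}N_sU(y)=\frac1{n!}\lim_{y\to0}y^{1-2\sigma}\partial_y\Lc_\sigma^nU(y)=c_sA^su.$$
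If $d_s\neq0$, the same equivalence holds for $Q_s$, with limit $d_sA^su$. We have $d_s\neq0$ for all nodes when $s$ is real, and for almost all nodes otherwise.
\item If $W$ solves \eqref{eq:D} and $\|W(y)\|\leq Ce^{Cy^\beta}$ for some $0<\beta<\pi/(\pi+\omega)$, then
$$W(y)=U(y)+y^{2s}v\qquad\hbox{with}~v\in\ker A.$$
In particular, $U$ is the only solution that is $o(y^{2\Re s})$ at infinity. For every $s$ and $\omega$ there is an operator for which the conclusion fails with $\beta=\pi/(\pi+\omega)$.
\item Let $u\in D(A^s)$, $A^su\in X_0$ and $0<y_0\leq\infty$. If $s\notin\N$, then $U$ is the only solution on $(0,y_0)$ to
\begin{equation}\label{eq:C2}
\Lc_sW=0,\qquad W(0)=u,\qquad\lim_{y\to0}N_sW(y)=c_sA^su.
\end{equation}
If $\Re s\notin\N$, then $U$ is also the only solution on $(0,y_0)$ to
\begin{equation}\label{eq:Chigh}
\begin{cases}
\Lc_\sigma^{n+1}W=0\\
\Lc_\sigma^jW(0)=\frac{n!\,\Gamma(s-j)}{(n-j)!\,\Gamma(s)}(-A)^ju&\hbox{for}~0\leq j\leq n\\
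\lim_{y\to0}y^{1-2\sigma}\partial_y\Lc_\sigma^jW=0&\hbox{for}~0\leq j<n\\
\lim_{y\to0}y^{1-2\sigma}\partial_y\Lc_\sigma^nW=n!\,c_sA^su.
\end{cases}
\end{equation}
\item Let $\Re s\notin\N$ and $u\in D(A^s)$. Among the functions $W$ for which $W,\Lc_\sigma W,\dots,\Lc_\sigma^nW$ are bounded and continuous on $[0,\infty)$, $U$ is the only solution to
$$\Lc_\sigma^{n+1}W=0,\qquad W(0)=u,\qquad\lim_{y\to0}y^{1-2\sigma}\partial_y\Lc_\sigma^jW=0\quad\hbox{for}~0\leq j<n.$$
\end{enumerate}
\end{thm}

A solution to $\Lc_\nu W=0$ is an $X$-valued $C^2$ function with values in $D(A)$ that satisfies the equation pointwise. For $\Lc_\sigma^{n+1}W=0$ we ask the same regularity of each $\Lc_\sigma^jW$, $j\leq n$. Values at $0$ are limits in $X$, and a boundary condition includes the existence of the derivatives that appear in it. In particular, \eqref{eq:D} has no solution when $u\notin X_0$.

The natural next question is whether nonnegativity is also necessary. The answer depends on $s$.

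\begin{thm}[Operators with a well-posed extension problem]\label{thm:converse}
Let $A$ be any closed operator on $X$ and let $\Re s>0$. The following are equivalent.
\begin{enumerate}[$(i)$]
\item $A$ is densely defined and nonnegative.
\item For every $u\in X$, problem \eqref{eq:D} has exactly one bounded solution $P(y)u$, and, as $\delta\to0$,
\begin{equation}\label{eq:modulus}
\Omega(\delta):=\sup_{0<y\leq y'\leq(1+\delta)y}\|P(y')-P(y)\|=o\big(\delta^{1/2-\Re s}\big).
\end{equation}
\end{enumerate}
If $\Re s>1/2$, condition \eqref{eq:modulus} can be omitted from $(ii)$. If $\Re s\leq1/2$, it cannot be omitted and $o$ cannot be replaced by $O$, even for invertible normal operators on a Hilbert space.
\end{thm}

Nothing is assumed about the resolvent set in Theorem \ref{thm:converse}. The resolvent is built from $P$ by a truncated Hankel transform, and the exponent $1/2$ comes from the decay of the Bessel kernel. For $\Re s\leq1/2$, unique bounded solvability alone defines a strictly larger class of operators, which we do not describe intrinsically.

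Theorem \ref{thm:main} contains \cite[Theorem~1.1]{BS}, see Remark \ref{rem:semigroup}. It also covers the operators of \cite{GMS}: if $-A$ generates an $\alpha$-times integrated semigroup with $\|T(t)\|\leq Ct^\alpha$, then $\|\mu(\mu I+A)^{-1}\|\leq C\Gamma(\alpha+1)$ for $\mu>0$. Versions for such generators and for complex noninteger $s$ were announced without proof in \cite{BS}. Difference quotients were found there for $s<2$, and the case $s>2$ was left open. With $t_j=j$, $Q_sU$ is a multiple of $y^{-2s}$ times the central difference of order $2n+2$ of the even extension of $U$ at $0$. For $n=0,1$ this gives the quotients of \cite{BS}. The restrictions on $s$ in $(e)$ are needed. If $s\in\N$ and $A=0$, then $y^{2s}$ solves \eqref{eq:C2} with zero data. If $\Re s\in\N$, then $\Lc_\sigma^nU$ has no limit at $0$ even for $A=1$.

We turn to other related work. The operator $N_s$ comes from Chang and Gonz\'alez \cite{CG} and Roncal and Stinga \cite{RS}. The higher order equation was studied in Hilbert spaces by Yang \cite{Y}, Cora and Musina \cite{CM}, and Musina and Nazarov \cite{MN}. For integer $s$, Goodman and Spector \cite{GS} obtained a logarithmic boundary limit for bounded semigroups and regular data; see Lee \cite{Lee} for a renormalized problem for the Laplacian. For $s=1/2$, the bounded solution goes back to Balakrishnan \cite{Bal}, and uniqueness of Phragm\'en--Lindel\"of type was studied by V.~M.~Gorbachuk and M.~L.~Gorbachuk \cite{GG}. Necessary conditions for well-posedness when $s=1/2$ were considered by Fattorini \cite{F} and, on an interval, by Dore \cite{Dore}. From \cite{MS} we take the definition of $U$ by the sectorial calculus and the use of $e^{-R\sqrt A}$ as an injective regularizer. The identities in Lemma \ref{lem:ident} and the idea of the converse in $(c)$ are from \cite{BS}.

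Section \ref{sec:prelim} reviews the functional calculus, and Section \ref{sec:basic} computes the derivatives of $U$. Section \ref{sec:unique} deals with uniqueness. Theorems \ref{thm:main} and \ref{thm:converse} are proved in Sections \ref{sec:main} and \ref{sec:converse}.

\section{Nonnegative operators and their fractional powers}\label{sec:prelim}

A closed operator $A$ is \emph{nonnegative} if $\mu I+A$ is invertible for all $\mu>0$ and $\sup_{\mu>0}\|\mu(\mu I+A)^{-1}\|<\infty$. Let $S_\theta=\{z\neq0:|\arg z|<\theta\}$. For such $A$ there is a least $\omega\in[0,\pi)$, its \emph{angle}, such that $z(zI-A)^{-1}$ exists and is bounded outside $\overline{S_\theta}$ for each $\theta\in(\omega,\pi)$. The facts quoted in this section can be found in \cite[Chapters~2 and~3]{H}.

\subsection{Functional calculus}

Let $\Fc$ be the algebra of holomorphic functions $f$ on $\C\setminus(-\infty,0]$ with the following property. There is a number $f(0)$ such that, on each $S_\theta$ with $\theta<\pi$ and for some $\delta>0$, $f(z)-f(0)=O(|z|^\delta)$ at $0$ and $f(z)=O(|z|^{-\delta})$ at infinity. With $g(z)=f(z)-f(0)(1+z)^{-1}$, $r>0$ and $\omega<\theta<\pi$, set
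\begin{equation}\label{eq:calculus}
f(rA)=f(0)(I+rA)^{-1}+\frac1{2\pi i}\int_{\partial S_\theta}g(rz)(zI-A)^{-1}\,dz.
\end{equation}
This operator is the image of $f(r\,\cdot)$ under an algebra homomorphism $f\mapsto f(A)$ from $\Fc$ to the bounded operators on $X$. If $Av=0$, then $f(A)v=f(0)v$.

For $\Re\nu>0$ and any integer $k>\Re\nu$, the fractional power is the closed operator
\begin{equation}\label{eq:power}
A^\nu=(I+A)^k\big[z^\nu(1+z)^{-k}\big](A)
\end{equation}
with its natural domain. It agrees with the usual fractional and integer powers. Moreover $A^\nu A^{\nu'}=A^{\nu+\nu'}$, $D(A^\nu)\subset X_0$ and $f(A)A^\nu\subset A^\nu f(A)$. If both $f$ and $z^\nu f$ are in $\Fc$, then
\begin{equation}\label{eq:product}
r^\nu A^\nu f(rA)=(z^\nu f)(rA)\qquad\hbox{on all of}~X.
\end{equation}

\begin{lem}\label{lem:calc}
Let $f\in\Fc$. Then $r\mapsto f(rA)$ is bounded on $(0,\infty)$, extends holomorphically to $|\arg r|<\pi-\omega$, and satisfies $r^k\partial_r^kf(rA)=(z^kf^{(k)})(rA)$. If $u\in X_0$, then $f(rA)u\to f(0)u$ as $r\to0$.
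\end{lem}

\begin{proof}
The integral in \eqref{eq:calculus} has norm at most $C\int_{\partial S_\theta}|g(rz)|\,|dz|/|z|$, which does not depend on $r$. Cauchy's estimates give $z^kf^{(k)}\in\Fc$. Holomorphy and the derivative formula follow by differentiating \eqref{eq:calculus}, with $\theta$ close to $\omega$. For the limit it suffices to take $u=(I+A)^{-1}x$. Then $(I+rA)^{-1}u\to u$, while
$$\|g(rA)u\|\leq C\|x\|\int_{\partial S_\theta}\frac{|g(rz)|}{|1+z|}\frac{|dz|}{|z|}\leq Cr^\delta\|x\|$$
for a small $\delta>0$.
\end{proof}

\subsection{The Poisson semigroup}

For $R>0$ let $E_R=f(R^2A)$, where $f(z)=e^{-\sqrt z}$. Then $E_RE_{R'}=E_{R+R'}$.

\begin{lem}\label{lem:poisson}
Each $E_R$ is injective, and there is $C_0$ such that $\|A^kE_R\|\leq(C_0/R^2)^k\,k!^2$ for all $k\geq1$ and $R>0$.
\end{lem}

\begin{proof}
By \eqref{eq:product} and Lemma \ref{lem:calc}, $\|AE_R\|\leq C/R^2$. The estimate follows from $A^kE_R=(AE_{R/k})^k$ and $k^k\leq e^kk!$. If $E_Rx=0$, then $E_{R'}x=0$ for $R'\geq R$, and hence for all $R'>0$ by analyticity. Thus $(I+A)^{-1}x=\lim_{R'\to0}E_{R'}(I+A)^{-1}x=0$.
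\end{proof}

\section{Basic properties of the extension}\label{sec:basic}

From now on we mostly work in the variable $r=y^2/4$, and primes denote derivatives in $r$. We have $\frac2y\partial_y=\partial_r$ and
$$\Lc_\nu=B_\nu-A,\qquad B_\nu=r\partial_r^2+(1-\nu)\partial_r,\qquad N_s=2^{1-2\sigma}r^{1-\sigma}\partial_r^{n+1}.$$
The formal transpose of $B_\nu$ with respect to $dr$ is $B_{-\nu}$. Direct computation gives
\begin{equation}\label{eq:rules}
\partial_r\Lc_\nu=\Lc_{\nu-1}\partial_r,\qquad\Lc_{\nu-k}=\Lc_\nu+k\partial_r,\qquad\Lc_\nu(r^\nu Z)=r^\nu\Lc_{-\nu}Z.
\end{equation}

Let $k_\nu(z)=2z^{\nu/2}K_\nu(2\sqrt z)$ for $\nu\in\C$. The recurrence relations for $K_\nu$ (see \cite[Chapter~10]{NIST} for all facts on Bessel functions) become
\begin{equation}\label{eq:bessel}
k_\nu'=-k_{\nu-1},\qquad k_{-\nu}=z^{-\nu}k_\nu,\qquad zk_\nu''+(1-\nu)k_\nu'=k_\nu.
\end{equation}
If $\Re\nu>0$, then $\varphi_\nu=k_\nu/\Gamma(\nu)$ belongs to $\Fc$ and $\varphi_\nu(0)=1$. On each $S_\theta$, $\theta<\pi$, the functions $\varphi_\nu$ and $z\varphi_\nu'$ are bounded by $Ce^{-c\sqrt{|z|}}$.

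\begin{lem}\label{lem:ident}
Let $A$ be nonnegative, $u\in X_0$ and $V(r)=\varphi_s(rA)u$. Then $V$ is bounded, $V(0)=u$, $V\in C^\infty((0,\infty);D(A^k))$ for all $k$, and $\Lc_sV=0$. Furthermore,
\begin{align}
V^{(j)}(r)&=\frac{\Gamma(s-j)}{\Gamma(s)}(-A)^j\varphi_{s-j}(rA)u&&\hbox{for}~0\leq j<\Re s,\label{eq:low}\\
V^{(n+1)}(r)&=\gamma_sr^{\sigma-1}A^s\varphi_{1-\sigma}(rA)u,\label{eq:top}\\
\Lc_\sigma^jV&=\frac{n!}{(n-j)!}V^{(j)}&&\hbox{for}~0\leq j\leq n,\label{eq:iterate}
\end{align}
and $\Lc_\sigma^{n+1}V=0$.
\end{lem}

\begin{proof}
The first assertions follow from Lemma \ref{lem:calc}, \eqref{eq:product} and the differential equation in \eqref{eq:bessel}. Also by \eqref{eq:bessel},
$$z^j\varphi_s^{(j)}=\frac{\Gamma(s-j)}{\Gamma(s)}(-z)^j\varphi_{s-j},\qquad z^{n+1}\varphi_s^{(n+1)}=\frac{(-z)^{n+1}}{\Gamma(s)}k_{\sigma-1}=\gamma_sz^s\varphi_{1-\sigma}.$$
Note that $\Re(1-\sigma)>0$ for every $s$. Lemma \ref{lem:calc} and \eqref{eq:product} now give \eqref{eq:low} and \eqref{eq:top}. Finally, \eqref{eq:rules} shows that $\Lc_{s-j}V^{(j)}=0$, so $\Lc_\sigma V^{(j)}=(n-j)V^{(j+1)}$. Iterating this gives the last two claims.
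\end{proof}

\section{Uniqueness}\label{sec:unique}

In this section $A$ is nonnegative of angle $\omega$, $a=\Re s$, and all functions are written in the variable $r$.

\begin{thm}[Uniqueness for all $\Re s>0$]\label{thm:unique}
Let $W$ solve $\Lc_sW=0$ on $(0,r_0)$, with $W(0)=0$.
\begin{enumerate}[$(a)$]
\item If $W=o(r^a)$ as $r\to0$, or if $s\notin\N$ and $r^{1-\sigma}W^{(n+1)}\to0$ as $r\to0$, then $W=0$.
\item If $r_0=\infty$ and $\|W(r)\|\leq Ce^{Cr^{\beta/2}}$ with $0<\beta<\pi/(\pi+\omega)$, then $W=r^sv$ for some $v\in\ker A$.
\end{enumerate}
\end{thm}

We first show that, after regularization, $W$ is $r^s$ times a smooth function which is determined by its value at $0$.

\begin{lem}\label{lem:frobenius}
Let $W$ solve $\Lc_sW=0$ on $(0,r_0)$, with $W(0)=0$, and set $Z_k=r^{-s}A^kE_1W$ for $k\geq0$. Then $Z_k\in C^\infty([0,r_0);X)$ and
\begin{equation}\label{eq:Z}
Z_k'(r)=\int_0^1t^sZ_{k+1}(rt)\,dt.
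\end{equation}
If $Z_0(0)=0$, then $W=0$.
\end{lem}

\begin{proof}
Let $W_k=A^kE_1W$. Then $W_k(0)=0$ and $(rW_k'-sW_k)'=W_{k+1}$. Hence $rW_k'-sW_k=c+\int_0^rW_{k+1}$ for some $c\in X$. As $r\to0$ we get $rW_k'\to c$, so $W_k(2r)-W_k(r)\to c\log2$. This forces $c=0$. Therefore
\begin{equation}\label{eq:Zint}
Z_k'(r)=r^{-s-1}\int_0^rW_{k+1}(\rho)\,d\rho.
\end{equation}
Suppose that $W_k=O(r^b)$ at $0$ for every $k$, where $0\leq b\leq a$. Then $Z_k'=O(r^{b-a})$, so $Z_k=O(1+r^{b-a+1/2})$ and $W_k=O(r^{\min\{a,b+1/2\}})$. Starting from $b=0$, we reach $b=a$ in finitely many steps. Thus $Z_k'$ is bounded near $0$ and $Z_k$ extends continuously to $0$. Now \eqref{eq:Zint} is \eqref{eq:Z}, and smoothness up to $0$ follows from \eqref{eq:Z} by induction.

Assume that $Z_0(0)=0$. The functions $Y_k=E_RZ_k=A^kE_RZ_0$ vanish at $0$ and satisfy \eqref{eq:Z}. Hence a bound $\|Y_{k+1}(\rho)\|\leq C\rho^j$ on $[0,r]$ implies $\|Y_k(\rho)\|\leq C\rho^{j+1}/(j+1)^2$ there. By iteration and Lemma \ref{lem:poisson},
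$$\|E_RZ_0(r)\|\leq\frac{r^k}{k!^2}\sup_{[0,r]}\|Y_k\|\leq\Big(\frac{C_0r}{R^2}\Big)^k\sup_{[0,r]}\|Z_0\|.$$
Choose $R^2>C_0r$ and let $k\to\infty$. Since $E_R$ and $E_1$ are injective, $W(r)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Write $Z=Z_0$ and $v=Z(0)$. By the Leibniz rule,
$$r^{-s}E_1W\to v,\qquad r^{1-\sigma}(E_1W)^{(n+1)}\to s(s-1)\cdots(s-n)v\qquad\hbox{as}~r\to0.$$
Either hypothesis in $(a)$ gives $v=0$, and Lemma \ref{lem:frobenius} applies.

For $(b)$, note that $\beta<1$. By \eqref{eq:Z}, the functions $Z$, $AZ$ and $Z'$ are bounded by $Ce^{Cr^{\beta/2}}$. So
$$G(\zeta)=\frac1\zeta\int_0^\infty\varphi_s(r/\zeta)Z(r)\,dr$$
is holomorphic on $\C\setminus(-\infty,0]$ and takes values in $D(A)$. Put $\phi(r)=\varphi_s(r/\zeta)$. We have $B_s\phi=\phi/\zeta$ and, by \eqref{eq:rules}, $B_{-s}Z=AZ$. Consequently
$$\phi\,(A-\zeta^{-1}I)Z=\big(r\phi Z'-r\phi'Z+s\phi Z\big)'.$$
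The expression in parentheses on the right tends to $sv$ at $0$ and to $0$ at infinity. Integration yields
\begin{equation}\label{eq:G}
(I-\zeta A)G(\zeta)=sv.
\end{equation}
Thus $G(\zeta)=s(I-\zeta A)^{-1}v$ for $\omega<|\arg\zeta|<\pi$. This formula extends $G$ holomorphically to $\C\setminus\{0\}$, and \eqref{eq:G} remains valid.

Fix $\theta\in(\omega,\pi)$ with $\beta<\pi/(\pi+\theta)$. Then $G$ is bounded outside $S_\theta$. For $\zeta\in S_\theta$, the substitution $r=|\zeta|x$ and Young's inequality give
$$\|G(\zeta)\|\leq C\int_0^\infty e^{-c\sqrt x+C(|\zeta|x)^{\beta/2}}\,dx\leq C\exp\big(C|\zeta|^{\frac{\beta}{2(1-\beta)}}\big).$$
In particular $G$ is bounded near $0$, so it is entire. Our choice of $\theta$ means that $\frac{\beta}{2(1-\beta)}<\frac{\pi}{2\theta}$. By the Phragm\'en--Lindel\"of theorem, $G$ is bounded in $S_\theta$ too, so it is constant. Then \eqref{eq:G} forces $G=sv$ and $Av=0$. Since $E_1v=v$, Lemma \ref{lem:frobenius} applied to the solution $W-r^sv$ shows that $W=r^sv$.
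\end{proof}

\begin{exa}[The growth exponent is optimal]\label{ex:growth}
Given $\omega\in[0,\pi)$, let $\alpha=2\omega/\pi$ and $X=L^2(0,1)$. Let $A=I$ if $\alpha=0$, and otherwise
$$Af(x)=\frac1{\Gamma(\alpha)}\int_0^x(x-t)^{\alpha-1}f(t)\,dt.$$
On $L^2((0,\infty),e^{-2x}dx)$, the Laplace transform turns this operator into multiplication by $p^{-\alpha}$, $\Re p>1$, and $|\arg p^{-\alpha}|\leq\omega$. By the Paley--Wiener theorem and restriction to $(0,1)$, $A$ is nonnegative of angle at most $\omega$. Take $v\equiv1$, so that $\|A^kv\|\leq1/\Gamma(\alpha k+1)$, and let
$$W(r)=r^s\sum_{k=0}^\infty\frac{r^kA^kv}{k!\,(s+1)_k},\qquad(s+1)_k=(s+1)\cdots(s+k).$$
Then $\Lc_sW=0$, $W(0)=0$, and $r^{-s}W$ is not constant. Since $|(s+1)_k|\geq k!$, Stirling's formula gives $\|W(r)\|\leq C\exp(Cr^{1/(2+\alpha)})$. This is the bound in Theorem \ref{thm:unique}$(b)$ with $\beta=2/(2+\alpha)=\pi/(\pi+\omega)$. That theorem also shows that the angle of $A$ is exactly $\omega$.
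\end{exa}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $V(r)=U(2\sqrt r)$. Part $(a)$ follows from Lemmas \ref{lem:calc} and \ref{lem:ident}. Part $(d)$ follows from Theorem \ref{thm:unique}$(b)$ applied to $W-U$, and from Example \ref{ex:growth}.

\medskip\noindent\emph{Proof of $(b)$.}
If $u\in D(A^s)$ and $j\leq n<\Re s$, then $A^ju\in D(A^{s-j})\subset X_0$. By \eqref{eq:low} and Lemma \ref{lem:calc}, $V^{(j)}$ is bounded and
\begin{equation}\label{eq:values}
V^{(j)}(0)=\frac{\Gamma(s-j)}{\Gamma(s)}(-A)^ju.
\end{equation}
By \eqref{eq:top}, $V^{(n+1)}=O(r^{\Re\sigma-1})$ is integrable at $0$. Hence \eqref{eq:taylor} is Taylor's formula with integral remainder.

\medskip\noindent\emph{Proof of $(c)$.}
Assume that $u\in D(A^s)$ and $A^su\in X_0$. By \eqref{eq:top} and Lemma \ref{lem:calc},
$$N_sU(y)=c_s\varphi_{1-\sigma}(rA)A^su\to c_sA^su.$$
By \eqref{eq:iterate}, $y^{1-2\sigma}\partial_y\Lc_\sigma^nU=n!\,N_sU$.

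Next let $x_j=t_j^2$ and $\Sigma=\{p\in[0,1]^{n+1}:\sum_jp_j\leq1\}$, and put $\xi(p)=x_0+\sum_{j=1}^{n+1}p_j(x_j-x_0)$. The Hermite--Genocchi formula for divided differences \cite{dB} states that
\begin{equation}\label{eq:HG}
\sum_{j=0}^{n+1}b_jh(x_j)=\int_\Sigma h^{(n+1)}(\xi(p))\,dp
\end{equation}
whenever $h\in C^{n+1}([x_0,x_{n+1}])$. When $x_0=0$, it still holds if $h$ is continuous at $0$, smooth for $x>0$, and $h^{(n+1)}(x)=O(x^{\Re\sigma-1})$. To see this, apply it to $h(\cdot+\vep)$ and use dominated convergence, noting that
$$\int_\Sigma\Big(\sum_jp_j\Big)^{\Re\sigma-1}dp=\frac1{n!}\int_0^1t^{\Re s-1}\,dt<\infty.$$
Taking $h(x)=V(rx)$ and using \eqref{eq:top}, we obtain
$$Q_sU(y)=\frac{\gamma_s}{4^s}\int_\Sigma\xi^{\sigma-1}\varphi_{1-\sigma}(r\xi A)A^su\,dp\to\Big(\frac{\gamma_s}{4^s}\int_\Sigma\xi^{\sigma-1}\,dp\Big)A^su.$$
The constant is $d_s$. For $s\notin\N$ this follows from \eqref{eq:HG} with $h(x)=x^s$ and the identity $(-1)^{n+1}\Gamma(1-\sigma)=s(s-1)\cdots(s-n)\Gamma(-s)$. For $s\in\N$ it follows by continuity. The integral is positive when $s$ is real. For any $s$, it is a real analytic function of the positive nodes that does not vanish when they are all close to $1$. Hence it is nonzero for almost all nodes.

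Conversely, let $u\in X_0$ and suppose that $N_sU(y_k)\to g$ weakly. Then $g\in X_0$, because $X_0$ is weakly closed. Let $T=(I+A)^{-n-1}$. We have $Tu\in D(A^s)$ and $A^sTu\in D(A^{1-\sigma})\subset X_0$, and the extension of $Tu$ is $TU$. What we have just proved gives
$$Tg=c_sA^sTu=c_s\big[z^s(1+z)^{-n-1}\big](A)u.$$
By \eqref{eq:power}, $u\in D(A^s)$ and $c_sA^su=g\in X_0$. The same argument applies to $Q_s$ if $d_s\neq0$.

\medskip\noindent\emph{Proof of $(e)$.}
By $(a)$ and $(c)$, $U$ solves \eqref{eq:C2}, and Theorem \ref{thm:unique}$(a)$ gives uniqueness. Now let $0<\Re\sigma<1$. The second line of \eqref{eq:Chigh} holds for $U$ by \eqref{eq:iterate} and \eqref{eq:values}. The third holds because $y^{1-2\sigma}\partial_yV^{(j)}=\frac12y^{2-2\sigma}V^{(j+1)}$ and $V^{(j+1)}$ is bounded for $j<n$. The fourth is $(c)$. If $W$ is the difference of two solutions, Theorem \ref{thm:unique}$(a)$ with $\sigma$ in place of $s$ shows successively that $\Lc_\sigma^nW,\Lc_\sigma^{n-1}W,\dots,W$ vanish.

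\medskip\noindent\emph{Proof of $(f)$.}
The argument just given shows that $U$ has the stated properties. Let $W$ be another such solution, and put $W_j=E_1\Lc_\sigma^jW$, as a function of $r$. All $A^kW_j$ are bounded and continuous on $[0,\infty)$. They are smooth for $r>0$, since $B_\sigma W_j=AW_j+W_{j+1}$. We claim that
\begin{equation}\label{eq:descent}
\Lc_{s-j}W_j=0\qquad\hbox{for}~j=n,n-1,\dots,0.
\end{equation}
For $j=n$ this is the equation. Let $j<n$, assume \eqref{eq:descent} for $j+1$, and set
$$Y=\Lc_{s-j}W_j=W_{j+1}-(n-j)W_j'.$$
The Neumann condition gives $r^{1-\sigma}W_j'=\int_0^r\rho^{-\sigma}(AW_j+W_{j+1})\,d\rho$. Hence $W_j'$ and $Y$ are bounded. By \eqref{eq:rules},
$$\Lc_{\sigma-1}Y=\big(\Lc_{\sigma-1}-(n-j)\partial_r\big)W_{j+1}=\Lc_{s-j-1}W_{j+1}=0.$$
So $r^{1-\sigma}Y$ is annihilated by $\Lc_{1-\sigma}$, vanishes at $0$ and grows polynomially. Theorem \ref{thm:unique}$(b)$ shows that $Y$ is a constant $v\in\ker A$. Then $W_j-rv/(1-s+j)$ is annihilated by $\Lc_{s-j}$, is continuous at $0$, and is $O(r)$ at infinity. Since $\Re s-j>1$, part $(d)$ implies that this function is bounded. Hence $v=0$, which proves \eqref{eq:descent}.

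For $j=0$, \eqref{eq:descent} says that $E_1W$ is a bounded solution to \eqref{eq:D} with datum $E_1u$. By $(d)$, $E_1W=E_1U$, and so $W=U$.\qed

\begin{rem}\label{rem:semigroup}
Suppose that $L=-A$ generates a uniformly bounded $C_0$-semigroup and that $\nu>0$ is not an integer. By \cite[Lemma~3.1]{BS}, which does not use invertibility, the right side of
$$\varphi_\nu(rA)u=\frac1{\Gamma(\nu)}\int_0^\infty e^{-\tau}e^{(r/\tau)L}u\,\frac{d\tau}{\tau^{1-\nu}}$$
is a bounded solution to \eqref{eq:D} with parameter $\nu$. The equality therefore follows from $(d)$. Insert it in \eqref{eq:taylor} with $\nu=1-\sigma$, substitute $\tau=t\rho$ and integrate in $t$. The last term of \eqref{eq:taylor} becomes
$$\frac{r^s}{\Gamma(s)}\int_0^\infty\Big[e^{-\rho}-\sum_{k=0}^n\frac{(-\rho)^k}{k!}\Big]e^{(r/\rho)L}(-L)^su\,\frac{d\rho}{\rho^{1+s}}.$$
This is the subordination formula of \cite{BS}, now without the assumption that $L$ is invertible.
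\end{rem}

\section{Proof of Theorem \ref{thm:converse}}\label{sec:converse}

Let $a=\Re s$. If $(i)$ holds, Theorem \ref{thm:main}$(a)$ and $(d)$ give unique solvability, with $P(y)=\varphi_s(y^2A/4)$. By Lemma \ref{lem:calc}, $y\partial_yP(y)$ is bounded. So $\Omega(\delta)=O(\delta)$ and \eqref{eq:modulus} holds.

Now let $A$ be closed, and assume only that \eqref{eq:D} has a unique bounded solution for every $u\in X$. Then $D(A)$ is dense, since $u=\lim_{y\to0}P(y)u$. The bounded solutions form a Fr\'echet space under the supremum norm and the $C^2$ norms on compact subintervals of $(0,\infty)$; completeness uses that $A$ is closed. Evaluation at $0$ is a continuous bijection from this space onto $X$. By the open mapping theorem,
$$M:=\sup_{y>0}\|P(y)\|<\infty.$$
Thus $\Omega\leq2M$, and \eqref{eq:modulus} is automatic when $a>1/2$. In Steps 1--3 we assume \eqref{eq:modulus} and prove that $A$ is nonnegative.

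\medskip\noindent\emph{Step 1: a Green identity.}
Let $V(r)=P(2\sqrt r)u$ and $g\in C_c^\infty([0,\infty))$. We claim that $\int_0^\infty gV\,dr\in D(A)$ and
\begin{equation}\label{eq:green}
A\int_0^\infty gV\,dr=\int_0^\infty(B_{-s}g)V\,dr+sg(0)u.
\end{equation}
Take a smooth $\eta$ that vanishes near $0$ and equals $1$ on $[1,\infty)$, and let $\eta_\vep=\eta(\cdot/\vep)$. Integration by parts gives
$$A\int_0^\infty\eta_\vep gV\,dr=\int_0^\infty\eta_\vep(B_{-s}g)V\,dr+\int_0^\infty q_\vep V\,dr,$$
where $q_\vep=B_{-s}(\eta_\vep g)-\eta_\vep B_{-s}g$ is supported in $[0,\vep]$ and is $O(1/\vep)$. Since $B_{-s}g=(rg'+sg)'$,
$$\int_0^\infty q_\vep\,dr=-\int_0^\infty\eta_\vep B_{-s}g\,dr\to sg(0).$$
As $V$ is continuous at $0$ and $A$ is closed, \eqref{eq:green} follows.

\medskip\noindent\emph{Step 2: a right inverse of $\mu I+A$.}
Consider the entire function
$$\Jc(x)=\sum_{k=0}^\infty\frac{(-x)^k}{k!\,(s+1)_k}=\Gamma(s+1)x^{-s/2}J_s(2\sqrt x).$$
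It satisfies $B_{-s}\Jc=-\Jc$ and $\Jc(0)=1$. There are $\kappa,\vartheta\in\C$ such that, as $t=2\sqrt x\to\infty$,
\begin{equation}\label{eq:asymp}
\Jc(x)=O(t^{-a-1/2}),\qquad\Jc'(x)=\kappa t^{-s-3/2}\cos(t-\vartheta)+O(t^{-a-5/2}).
\end{equation}
Fix a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. For $\tau\geq\pi$ put
$$g_\tau(x)=\Jc(x)\chi(x/\tau^2),\qquad h_\tau=B_{-s}g_\tau+g_\tau.$$
For $\mu>0$ define the bounded operators
$$Tu=\int_0^\infty g_\tau(x)P\big(2\sqrt{x/\mu}\big)u\,dx,\qquad Hu=\int_0^\infty h_\tau(x)P\big(2\sqrt{x/\mu}\big)u\,dx.$$
With $g(r)=\mu g_\tau(\mu r)$, identity \eqref{eq:green} reads
\begin{equation}\label{eq:parametrix}
(\mu I+A)T=\mu(sI+H).
\end{equation}

We now estimate $H$. The function $h_\tau$ is supported where $2\tau\leq t\leq4\tau$, and there
$$h_\tau(x)=2x\tau^{-2}\chi'(x/\tau^2)\Jc'(x)+O\big(\tau^{-2}|\Jc(x)|\big).$$
By \eqref{eq:asymp} and $dx=\frac t2\,dt$,
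$$h_\tau(x)\,dx=\big[t^{-s-1/2}\psi(t/\tau)\cos(t-\vartheta)+O(\tau^{-a-3/2})\big]\,dt,$$
where $\psi(\rho)=\frac14\kappa\rho^2\chi'(\rho^2/4)$ is smooth and supported in $[2,4]$. The error term contributes at most $CM\tau^{-a-1/2}\|u\|$ to $\|Hu\|$. For the main term, let $\Phi(t)=t^{-s-1/2}\psi(t/\tau)P(t/\sqrt\mu)u$. A shift by $\pi$ changes the sign of the cosine, so
$$\int_0^\infty\cos(t-\vartheta)\Phi(t)\,dt=\frac12\int_\tau^{4\tau}\cos(t-\vartheta)\big(\Phi(t)-\Phi(t+\pi)\big)\,dt.$$
On $[\tau,4\tau]$ we have
$$\|\Phi(t)-\Phi(t+\pi)\|\leq C\big(M\tau^{-a-3/2}+\tau^{-a-1/2}\Omega(\pi/\tau)\big)\|u\|.$$
Therefore, with $C$ depending only on $s$ and $\chi$,
$$\|H\|\leq C\big(M\tau^{-a-1/2}+\tau^{1/2-a}\Omega(\pi/\tau)\big).$$
By \eqref{eq:modulus}, we can fix $\tau$ such that $\|H\|\leq|s|/2$ for all $\mu>0$. By \eqref{eq:parametrix}, $R_\mu=\mu^{-1}T(sI+H)^{-1}$ is a right inverse of $\mu I+A$, and
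\begin{equation}\label{eq:resolvent}
\|\mu R_\mu\|\leq2M|s|^{-1}\|g_\tau\|_{L^1}\qquad\hbox{for all}~\mu>0.
\end{equation}

\medskip\noindent\emph{Step 3: $\mu I+A$ is injective.}
Suppose that $Ae_0=-\mu_0e_0$, with $\mu_0>0$ and $e_0\neq0$. For $\mu$ near $\mu_0$ let
$$e(\mu)=\big(I+(\mu-\mu_0)R_{\mu_0}\big)^{-1}e_0.$$
Then $e(\mu)=e_0-(\mu-\mu_0)R_{\mu_0}e(\mu)$ lies in $D(A)$. Applying $\mu_0I+A$ gives $Ae(\mu)=-\mu e(\mu)$. Multiply $e$ by a smooth nonnegative bump function concentrated near $\mu_0$. We obtain $f\in C_c^\infty((0,\infty);X)$ with $Af(\mu)=-\mu f(\mu)$ and $\int f\,d\mu\neq0$. Define
$$W(r)=r^s\int_0^\infty\Jc(\mu r)f(\mu)\,d\mu.$$
By \eqref{eq:rules}, $\Lc_sW=0$. Also $W(0)=0$, and $W\not\equiv0$ because $r^{-s}W(r)\to\int f\,d\mu$ as $r\to0$. When $B_{-s}$ acts in the variable $\mu$, it maps $\Jc(\mu r)$ to $-r\Jc(\mu r)$. Integrating by parts, we get for every $k$
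$$W(r)=(-1)^kr^{s-k}\int_0^\infty\Jc(\mu r)(B_s^kf)(\mu)\,d\mu.$$
Since $\Jc$ is bounded on $[0,\infty)$, the choice $k\geq a$ shows that $W$ is bounded. This contradicts uniqueness for the datum $u=0$. Hence $R_\mu=(\mu I+A)^{-1}$, and $A$ is nonnegative by \eqref{eq:resolvent}.

\medskip\noindent\emph{Step 4: sharpness for $a\leq1/2$.}
Let $X=\ell^2$ and $w_k=k+ik^2$ for $k\geq1$. Let $A$ be multiplication by $(w_k^2)$ on its maximal domain. This operator is normal and invertible. It is not nonnegative, because
$$k^4\|(k^4I+A)^{-1}\|\geq\frac{k^4}{|k^2+2ik^3|}\to\infty.$$
Put $\phi(w)=\varphi_s(w^2/4)=\frac{2^{1-s}}{\Gamma(s)}w^sK_s(w)$. The expansions of $K_s$ at $0$ and at infinity give
\begin{equation}\label{eq:phi}
|w^j\phi^{(j)}(w)|\leq C_j(1+|w|)^{a-1/2+j}e^{-\Re w}\qquad\hbox{for}~\Re w>0,~j\geq0.
\end{equation}
Define $P(y)u=(\phi(yw_k)u_k)_{k\geq1}$. Since $a\leq1/2$, $P(y)$ is uniformly bounded, and $P(y)u\to u$ by dominated convergence. The factor $e^{-yk}$ in \eqref{eq:phi} makes $P(y)u$ smooth for $y>0$ with values in $D(A)$. So it is a bounded solution to \eqref{eq:D}. It is the only one: apply Theorem \ref{thm:main}$(d)$ in each coordinate, to the nonnegative operator $w_k^2$ on $\C$. Finally, for $1\leq\lambda\leq1+\delta\leq2$, \eqref{eq:phi} gives
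$$|\phi(\lambda w)-\phi(w)|\leq C\min\big\{(1+|w|)^{a-1/2},\ \delta(1+|w|)^{a+1/2}\big\}\leq C\delta^{1/2-a}.$$
Thus $\Omega(\delta)=O(\delta^{1/2-a})$, although $(i)$ fails.\qed

\end{document}
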